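\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bGam}{\boldsymbol\Gamma}
\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\cQ}{\mathcal Q}
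\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Capacity Ceiling of\\ Large Vector Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost every $K$-user vector interference channel (IC) of dimension $M$ has $KM/2$ degrees of freedom (DoF). This is often taken to mean that wireless networks are not interference-limited. We prove that large networks are interference-limited, for arbitrary codes and with perfect channel knowledge at all terminals, and we determine their capacity to within a constant gap. Consider $K$ users on a planar grid with path-loss exponent $\beta>2$ and constant, Rayleigh-distributed $m\times m$ links on each of $L$ parallel subchannels. If $K\ge 1+m^{-2}\log L$ and $1\le\snr\le K^{\beta/2}$, the expected sum-capacity per user and real dimension equals
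\[
\tfrac14\log\min\big\{\snr,\ (1+m^{-2}\log L)^{(\beta-2)/4}\big\}
\]
up to a constant that is independent of $K$, $m$, $L$, and $\snr$. Capacity therefore has a ceiling that does not depend on the transmit power, and interference alignment raises this ceiling only doubly logarithmically in the channel diversity. In the real scalar case the ceiling holds for \emph{every} channel matrix that follows the path-loss law up to constant factors. With full cooperation inside clusters of $b\times b$ users and $L=1$, it is $\frac{\beta-2}{2}\log b$, again up to a constant. The converse rests on a dimension-free Fisher information inequality, which shows that many individually weak interferers cannot be aligned by any choice of codebooks.
\end{abstract}

\section{Introduction}

Cadambe and Jafar \cite{CJ08} showed that every user of a time-varying $K$-user interference channel (IC) can keep half of its interference-free degrees of freedom (DoF), however large $K$ is. Channel variations are not needed for this: number-theoretic schemes achieve $K/2$ DoF for almost all constant scalar ICs \cite{EO09,MM14}. Wu, Shamai, and Verd\'u \cite{WSV15} explained these schemes through R\'enyi information dimension, and Stotz and B\"olcskei \cite{SB16} extended their theory to vector ICs, which include multiple-input multiple-output (MIMO) and parallel ICs. Behind this line of work is a basic question. Is a wireless network limited by interference, or can its users raise their rates indefinitely by raising their power?

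DoF results fix $K$ and let $\snr\to\infty$, so that eventually every transmitter is heard far above the noise at every receiver. In a network that covers a large area the limits come in the opposite order. Conventional signaling then meets a ceiling, because interference grows along with the desired signal. Whether this ceiling binds all codes is much less clear. Lozano, Heath, and Andrews \cite{LHA13} and Villacr\'es and Koch \cite{VK15} obtained ceilings for channels that fade and are not known to the terminals. With perfect channel knowledge and unlimited diversity there is no ceiling \cite{OT09,NGJV12}. For known channels with finite diversity, the limits on alignment in \cite{BCT14,LO16,KNG15} concern linear schemes, and so do not cover the number-theoretic codes that achieve $K/2$ DoF. Constant-gap results are available for two users \cite{ETW08}, for many-to-one and symmetric ICs \cite{BPT10,OEN14}, and for ICs whose cross links are sufficiently weak on the decibel scale \cite{GNAJ15}. To our knowledge, no earlier converse rules out a per-user rate proportional to $\log\snr$ in an arbitrarily large network with known, constant channels.

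\paragraph*{Contributions}
We prove that the ceiling binds all codes. In a planar real scalar network with path-loss exponent $\beta>2$, the sum-capacity per user stays bounded until $\snr$ reaches $K^{\beta/2}$, the point at which the weakest link of the whole network emerges from the noise (Theorem~\ref{thm:scalar}). There is no exceptional set of channel matrices, and the threshold is sharp.

Our main result, Theorem~\ref{thm:main}, gives the capacity of large vector ICs with Rayleigh fading to within a constant per user and dimension. The constant is uniform in the numbers of users, antennas, and subchannels, and in $\snr$. Thanks to the uniformity in the number of antennas, the proof also determines the ceiling under clustered cooperation (Corollary~\ref{cor:coop}).

The lower bound in Theorem~\ref{thm:main} applies the ergodic alignment scheme of Nazer et al.\ \cite{NGJV12} within clusters. The new part is the converse. Its first ingredient is a Fisher information inequality for sums of independent random vectors whose dimension may far exceed their number (Theorem~\ref{thm:fisher}). Its second ingredient converts this inequality into a statement about capacity: if the weak links are numerous and well mixed, the transmit power can be halved at almost no loss in rate (Theorem~\ref{thm:reduce}). A large network has such links at every power level, and the losses are summable.

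\paragraph*{Notation}
Logarithms are natural, and $\log^+x=\max\{\log x,0\}$. Matrices are boldface. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. A contraction is a matrix of operator norm at most $1$. The trace of a square matrix divided by its size is $\tau(\cdot)$. For a family $\bC=(\bC_1,\dots,\bC_q)$ of matrices, $\overline\bC:=\frac1q\sum_j\bC_j$ and $\|\bC\|_2^2:=\frac1q\sum_j\tau(\bC_j\bC_j^T)$. All random vectors have finite second moments, and $v(X):=\tau(\Cov X)$ is the variance per dimension. The letter $c$ denotes a positive finite constant that may change from line to line and depends at most on the parameters $\beta$ and $B$ introduced below.

\section{Setup and Definitions}

We use the vector IC of \cite{SB16}, with outputs
\begin{align}
Y_i=\sqrt{\snr}\sum_{j}\bH_{i,j}X_j+Z_i. \label{eq:channel}
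\end{align}
There are $K$ users, $\bH_{i,j}\in\R^{M\times M}$, and the noise vectors $Z_i$ are standard Gaussian and independent across users and channel uses. Each transmitter has an independent message for its own receiver, and codewords have average power at most $1$ per real dimension. The matrix $\bH=(\bH_{i,j})$ does not change over time and is known to all terminals. The sum-capacity is denoted by $\Csum(\bH;\snr)$. Over $N$ channel uses the signals lie in $\R^d$ with $d=MN$, and we identify an $M\times M$ matrix $\bA$ with $\bA\otimes\bI_N$. The blocklength $N$ is unrestricted.

In a \emph{network}, the users are the points of $\{1,\dots,n\}^2$, so that $K=n^2$, and
\begin{align*}
\bH_{i,j}=\rho_{i,j}^{-\beta/2}\,\bF_{i,j},\qquad \rho_{i,j}:=1+\|i-j\|_\infty .
\end{align*}
Here $\beta>2$ is the path-loss exponent. A second parameter $B\ge1$ allows for bounded deviations from the path-loss law, caused for instance by shadowing or by the placement of the terminals within their cells.

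\begin{definition}\label{def:scalar}
A scalar network has $M=1$ and arbitrary real numbers $\bF_{i,j}$ with $B^{-1}\le\bF_{i,j}^2\le B$.
\end{definition}

Let $\mathcal A$ be either $\R^{m\times m}$ (the real case) or, for even $m$, the space of $m\times m$ matrices made up of $2\times2$ blocks $\left(\begin{smallmatrix}x&-y\\ y&x\end{smallmatrix}\right)$ (the complex case, with $m/2$ antennas per terminal). The \emph{free entries} of a matrix in $\mathcal A$ are all its entries in the real case, and the numbers $x,y$ of each block in the complex case.

\begin{definition}\label{def:rayleigh}
A Rayleigh network has $M=mL$ and $\bF_{i,j}=\diag(\bF_{i,j}[1],\dots,\bF_{i,j}[L])$ with $\bF_{i,j}[\ell]\in\mathcal A$. The free entries of all these matrices are independent centered Gaussian random variables with variances in $[B^{-1}/m,\,B/m]$. We set
\[
\lambda:=1+m^{-2}\log L .
\]
\end{definition}

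The matrix $\bH$ of a Rayleigh network is drawn once and then held fixed. The codes may depend on it in any way.

\section{Fisher Information and Weak Interference}

Call a random vector \emph{smooth} if it is the sum of a nondegenerate Gaussian vector and an independent random vector. If $Y$ is smooth with density $e^{-\phi}$, its Fisher information matrix is $\bJ(Y):=\E[\nabla\phi(Y)\nabla\phi(Y)^T]$. We need the following standard facts; see, e.g., \cite{Rio11}.

\begin{lemma}\label{lem:fisher}
Let $Y$ be smooth and let $X$ be independent of $Y$.
\begin{enumerate}
\item $\bJ(X+Y)\preceq\bJ(Y)$, and $\bJ(\alpha Y)=\alpha^{-2}\bJ(Y)$ for $\alpha>0$.
\item If $Z'$ is Gaussian with covariance $\bSig$ and independent of $(X,Y)$, then
\begin{align}
I(X;X+Y)\le I(X;X+Y+Z')+\tfrac12\tr(\bJ(Y)\bSig). \label{eq:addnoise}
\end{align}
\item If $Y=S+G$ with $G$ standard Gaussian and independent of $S$, then $\nabla\phi(y)=\E[G\mid Y=y]$ and $\nabla^2\phi(y)=\bI-\Cov(G\mid Y=y)\preceq\bI$.
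\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The inequality in 1) holds because the score of $X+Y$ is a conditional expectation of the score of $Y$. For 2), the de Bruijn identity and 1) give $\frac{\mathrm d}{\mathrm ds}h(Y+\sqrt sZ')=\frac12\tr(\bJ(Y+\sqrt sZ')\bSig)\le\frac12\tr(\bJ(Y)\bSig)$. Integrate over $s\in[0,1]$ and use $h(X+Y)\le h(X+Y+Z')$. Statement 3) follows by differentiating the Gaussian convolution.
\end{IEEEproof}

If $Y$ is the interference plus noise at a receiver, \eqref{eq:addnoise} says that extra noise is harmless in directions where $\bJ(Y)$ is small. We want to show that many weak interferers make $\bJ(Y)$ small. The central limit theorem does not help, since the dimension tends to infinity while the number of interferers stays fixed. Indeed, a sum of lattice codewords is again a lattice point. Covariance is also the wrong measure of an interferer, since a code of very low rate can have full covariance and still be decoded and removed. We measure an interferer instead by its correlation with a Gaussian vector. The coupling we use is the innovations process of filtering theory; compare the martingale embeddings of \cite{EMZ20}.

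\begin{lemma}\label{lem:coupling}
Let $X$ be a random vector in $\R^d$, let $t>0$, and let $\bGam(t):=\E[\Cov(X\mid\sqrt tX+Z)]$, with $Z$ standard Gaussian and independent of $X$. Then $\bGam(t)\preceq t^{-1}\bI$. Moreover, $X$ can be coupled with a standard Gaussian vector $G$ so that $\bC:=\E[XG^T]$ is symmetric and satisfies
\[
\bC\succeq\sqrt t\,\bGam(t),\qquad \tau(\bC\bC^T)\le v(X).
\]
The last inequality holds for every coupling.
\end{lemma}
\begin{IEEEproof}
The estimator $X+Z/\sqrt t$ gives the first claim. Let $O_s=sX+W_s$, where $W$ is a standard Brownian motion independent of $X$, and let $\widehat X_s=\E[X\mid O_u,\,u\le s]=\E[X\mid O_s]$. By the innovations theorem \cite{FKK72}, $\widetilde W_s=W_s+\int_0^s(X-\widehat X_u)\,\mathrm du$ is a standard Brownian motion. With $G=\widetilde W_t/\sqrt t$ we get $\bC=t^{-1/2}\int_0^t\bGam(s)\,\mathrm ds$, and $\bGam(s)\succeq\bGam(t)$ for $s\le t$. The bound on $\tau(\bC\bC^T)$ is Bessel's inequality, as the entries of $G$ are centered and orthonormal.
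\end{IEEEproof}

The following inequality is the basis of our converse. Define
\[
\psi(k,\Pi):=k^{1/2}\Pi^{3/8}+k^{1/4}\Pi^{3/4}.
\]

\begin{theorem}\label{thm:fisher}
Let $V_1,\dots,V_k,Z$ be independent random vectors in $\R^d$, with $Z$ standard Gaussian, and let $\Pi=\sum_jv(V_j)$. There is a symmetric matrix $\bJ$ with
\[
\bJ(V_1+\dots+V_k+Z)\preceq\bJ\preceq2\bI
\]
such that, whenever each $V_j$ is coupled with a standard Gaussian vector $G_j$,
\begin{align}
\sum_{j=1}^k\tau\big(\bJ\,\E[V_jG_j^T]\big)\le c\,\psi(k,\Pi). \label{eq:fisher}
\end{align}
The constant $c$ is absolute.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fisher}.
\end{IEEEproof}

The Cauchy--Schwarz inequality bounds the left-hand side of \eqref{eq:fisher} by $2\sqrt{k\Pi}$. Theorem~\ref{thm:fisher} gains a factor of order $\Pi^{-1/8}+(\Pi/k)^{1/4}$. This factor is small when the total interference is well above the noise and the average interferer is well below it.

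\section{Main Results}

We begin with scalar networks, where no randomness is needed.

\begin{theorem}\label{thm:scalar}
For every scalar network and every $\snr>0$,
\begin{align}
\frac{\Csum(\bH;\snr)}{K}\le c+\frac12\log^+\frac{\snr}{K^{\beta/2}}. \label{eq:scalar}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Since $\sum_j\rho_{i,j}^{-\beta}\le c$, Gaussian codebooks with interference treated as noise give every user a rate of at least $1/c$ when $\snr\ge1$. Hence $\Csum$ is of exact order $K$ throughout the range $1\le\snr\le K^{\beta/2}$. In vector ICs alignment can improve on this by an unbounded amount, which the next result determines.

\begin{theorem}[Capacity formula]\label{thm:main}
For every Rayleigh network with $K\ge\lambda$ and for $1\le\snr\le K^{\beta/2}$,
\begin{align}
\left|\frac{\E[\Csum(\bH;\snr)]}{KM}-\frac14\log\min\big\{\snr,\ \lambda^{(\beta-2)/4}\big\}\right|\le c. \label{eq:main}
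\end{align}
The constant $c$ depends only on $\beta$ and $B$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

For fixed $m$, $L$, and $\snr\ge1$, the hypotheses hold for all sufficiently large $K$. The formula has a simple reading. The available diversity suffices to align the interference among about $\sqrt\lambda$ users, that is, up to distance $\lambda^{1/4}$, at the price of half the dimensions. The interference from beyond that distance has power of order $\lambda^{-(\beta-2)/4}$ relative to the desired signal, and no code gains more than a constant over treating it as noise.

The two converses share an ingredient that applies to general vector ICs. To state it, we replace the power constraint by a penalty. For independent random vectors $X=(X_1,\dots,X_K)$ in $\R^d$, $d=MN$, and for $P>0$, let
\begin{align}
R_i(X):=\frac1d\,I\Big(X_i;\sum_j\bH_{i,j}X_j+Z_i\Big),\qquad
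\Lambda(\bH;P):=\sup_{N,X}\ \sum_{i}\Big(R_i(X)-\frac{v(X_i)}{P}\Big). \label{eq:Lambda}
\end{align}
Note that $\Lambda(\bH;P)=\Lambda(\sqrt P\bH;1)$. For a set $\cQ$ of users, $\bH_\cQ$ denotes the IC formed by these users alone.

\begin{proposition}\label{prop:Lambda}
Every vector IC has the following properties.
\begin{enumerate}
\item $\Csum(\bH;\snr)\le M(\Lambda(\bH;\snr)+K)$.
\item $\Lambda(\bH;P)\le\sum_{\cQ\in\mathcal P}\Lambda(\bH_\cQ;P)$ for every partition $\mathcal P$ of the users.
\item $0\le\Lambda(\bH;P)-\Lambda(\bH;P')\le\frac K2\log(P/P')$ for $0<P'\le P$.
\item The supremum in \eqref{eq:Lambda} may be restricted to inputs with $\sum_iv(X_i)\le KP$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Statement 1) follows from Fano's inequality, applied to the codewords scaled by $\sqrt\snr$. For 2), reveal to each receiver the inputs of all users outside its own part. Next, dividing all inputs by $\sqrt\alpha$, with $\alpha\ge1$, is equivalent to adding Gaussian noise $Z'$ of covariance $(\alpha-1)\bI$ at the receivers. If $S_i$ is the interference at receiver $i$, this lowers $dR_i$ by at most
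\[
h(S_i+Z_i+Z')-h(S_i+Z_i)=I(Z';S_i+Z_i+Z')\le I(Z';Z_i+Z')=\tfrac d2\log\alpha .
\]
Taking $\alpha=P/P'$ gives 3). If $\sum_iv(X_i)>KP$, then taking $\alpha=2$ lowers the penalty by more than $K/2$ and the sum of the rates by less than $K/2$. Repeating this step gives 4).
\end{IEEEproof}

Let $\mathcal G$ be a compact group of orthogonal $M\times M$ matrices whose linear span contains all $\bH_{i,j}$. For $\bC\in\R^{d\times d}$, set $\Phi(\bC):=\int_{\mathcal G}\bU\bC\bU^T\,\mathrm d\bU$, with normalized Haar measure. The map $\Phi$ preserves positive semidefiniteness and the trace. It is the orthogonal projection onto the matrices that commute with $\mathcal G$, and these matrices commute with every $\bH_{i,j}$.

\begin{definition}\label{def:diffuse}
The channel $\bH$ is $\varepsilon$-diffuse if there are a number $a>0$, sets of users $\mathcal N_i\not\ni i$, and $M\times M$ contractions $\bA_{i,j}$, $j\in\mathcal N_i$, with the following two properties. First,
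\begin{align}
\psi(K,\Pi)\le\varepsilon a,\qquad\text{where}\quad \Pi:=\frac1K\sum_i\sum_{j\in\mathcal N_i}\tau(\bH_{i,j}\bH_{i,j}^T). \label{eq:D1}
\end{align}
Second, for all $N$ and all $d\times d$ matrices $0\preceq\bJ_i\preceq\bI$ and $\bC_j\succeq0$,
\begin{align}
\frac1{aK}\sum_i\sum_{j\in\mathcal N_i}\tau(\bJ_i\bH_{i,j}\bC_j\bA_{i,j}^T)\ge\tau\big(\overline\bJ\,\Phi(\overline\bC)\big)-\varepsilon\|\bC\|_2. \label{eq:D2}
\end{align}
\end{definition}

Informally, \eqref{eq:D1} asks that the selected links be individually weak and collectively strong, and \eqref{eq:D2} asks that they spread the transmitted signals evenly over receivers and directions. The remaining links, including the direct ones, may be arbitrarily strong.

\begin{theorem}\label{thm:reduce}
If $\sqrt P\bH$ is $\varepsilon$-diffuse and $0<P'\le P$, then
\begin{align}
\Lambda(\bH;P)\le\Lambda(\bH;P')+cK\frac{P}{P'}\,\varepsilon^{1/4}, \label{eq:reduce}
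\end{align}
with an absolute constant $c$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:reduce}.
\end{IEEEproof}

\section{Implications of the Capacity Formula}

\subsection{Where the DoF regime begins}

Fix $m$ and $L$, and consider real Rayleigh networks. For each $K>1$ the channel has $KM/2$ DoF almost surely. The lower bound follows from \cite{MM14} by treating each antenna on each subchannel as a separate user, and the upper bound is in \cite[Sect.~V]{SB16}. Theorem~\ref{thm:main}, on the other hand, gives
\[
\sup_{\snr>0}\ \limsup_{K\to\infty}\frac{\E[\Csum(\bH;\snr)]}{KM}<\infty .
\]
The normalized DoF per user are thus $1/2$ if $\snr$ tends to infinity first, and $0$ if $K$ does. The next example, in the style of \cite{EO09}, shows that the threshold $K^{\beta/2}$ in Theorem~\ref{thm:scalar} cannot be raised by more than a constant factor.

\begin{example}
Let $\eta=n^{-\beta/2}$, let $\bH_{i,j}=\eta\lceil\rho_{i,j}^{-\beta/2}/\eta\rceil$ for $i\neq j$, and let $\bH_{i,i}=\eta(\lceil1/\eta\rceil+\sqrt2)$. This is a scalar network with $B=12$. For $\snr\ge K^{\beta/2}$, set $Q=\lfloor(\snr\,\eta^2)^{1/4}\rfloor$ and take the inputs uniform on $\{0,1/Q,\dots,(Q-1)/Q\}$. For integers $0<k<Q$, the distance from $k\sqrt2$ to $\mathbb Z$ is at least $1/(3Q)$. Noise-free outputs at receiver $i$ that belong to different values of $X_i$ are therefore at least $\sqrt\snr\,\eta/(3Q^2)\ge1/3$ apart. Hence $H(X_i\mid Y_i)\le H(\lfloor3Z_i\rfloor)$, and
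\[
\frac{\Csum(\bH;\snr)}{K}\ge\frac14\log\frac{\snr}{K^{\beta/2}}-c .
\]
\end{example}

\subsection{MIMO ICs and parallel ICs}

For $L=1$ we have $\lambda=1$. The capacity per user and antenna of a large MIMO network is then bounded, uniformly in the power and in the number of antennas. For general $L$, the ceiling is $\frac{\beta-2}{16}\log\lambda$ up to a constant. To reach a large rate of $R$ nats per real dimension, it is necessary and, given enough power, sufficient that $\log L$ be of order
\[
m^2\,e^{16R/(\beta-2)} .
\]

Parallel ICs need not be separable \cite{CJ09}, although almost all of them are separable in terms of DoF \cite{SB16}. In large networks separate coding is far from optimal. With any power allocation it achieves a sum-rate of at most $m\sum_\ell\Lambda(\bH[\ell];\snr)+KM$, where $\bH[\ell]$ is the $\ell$-th subchannel. By the converse in Appendix~\ref{app:main} with $L=1$, the expectation of this quantity is at most $cKM$ for $\snr\le K^{\beta/2}$. Joint coding gains an unbounded factor as $L$ grows.

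\begin{remark}
Theorem~\ref{thm:scalar} does not extend to all vector ICs. Take $M=2$, $\bF_{i,i}=\bI$, and let $\bF_{i,j}$ be the rotation by $\pi/2$ for $i\neq j$. Signaling along the first coordinate then avoids all interference. Some mixing condition such as \eqref{eq:D2} is therefore necessary.
\end{remark}

\subsection{Clustered cooperation}

Let $b$ divide $n$, and split the network into clusters of $b\times b$ users. Within a cluster, let the transmitters pool their messages and their power, and let the receivers pool their outputs. The result is a vector IC with $(n/b)^2$ users and dimension $Mb^2$. Denote its sum-capacity by $\Csum^{(b)}(\bH;\snr)$. The following statement shows that the saturation due to out-of-cluster interference described in \cite{LHA13} persists when all channels, including those between clusters, are constant and perfectly known.

\begin{corollary}\label{cor:coop}
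For every Rayleigh network with $L=1$ and for $1\le\snr\le K^{\beta/2}/b^2$,
\[
\left|\frac{\E[\Csum^{(b)}(\bH;\snr)]}{KM}-\frac12\log\min\{\snr,\ b^{\beta-2}\}\right|\le c,
\]
where $c$ depends only on $\beta$ and $B$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\section{Open Problems}

The constants produced by our proofs are large, and a numerically useful value of the ceiling would require further ideas. For $\snr\gg K^{\beta/2}$ there are no weak links and our method gives nothing new. We expect typical networks to remain saturated far beyond this point, but do not prove it. Finally, the converse uses the independence of the inputs of different users or clusters. Whether feedback or relaying can remove the ceiling remains open.

\appendices

\section{Proof of Theorem~\ref{thm:fisher}}\label{app:fisher}

For smooth $S$, let
\[
\Psi(S):=I(G;G+S)=h(S+G)-h(S)\ge0,
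\]
where $G$ is standard Gaussian and independent of $S$. We add the interferers to $S$ in groups. A group $T$ hides one further interferer $V$ almost completely. It therefore also hides the part of $G$ that can be imitated by $V$, and this forces $\Psi$ to decrease. As $\Psi$ is nonnegative, the decrease must be small on average.

\subsection{Auxiliary results}

The first step of the following proof is the kind of data processing argument used for entropic sumset inequalities in \cite{KM14}. The second uses the regularity of Gaussian convolutions, which was applied to ICs in \cite{PW16}.

\begin{lemma}\label{lem:perturb}
Let $S$, $T$, $G$, and the pair $(V,G_0)$ be independent. Suppose that $S$ and $T$ are smooth, $G$ and $G_0$ are standard Gaussian, and $V$ is centered. For $0<\theta\le1$,
\begin{align}
\theta\,\tau\big(\bJ(S+G)\,\E[VG_0^T]\big)\le\frac{\Psi(S)-\Psi(S+T)+I(V;V+T)}{d}+\frac{v(V)}2+\theta^2\sqrt{v(V)}. \label{eq:perturb}
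\end{align}
\end{lemma}
\begin{IEEEproof}
Let $G_1=\theta G_0+\sqrt{1-\theta^2}\,G$. This vector is standard Gaussian, and $(G_1,V)$ is independent of $(S,T)$. Summing the two components on each side, the data processing inequality gives
\begin{align}
\Psi(S+T)&\le I\big((G_1-V,\,V);\,(G_1-V+S,\,V+T)\big)\nonumber\\
&=h(G_1-V+S,\,V+T)-h(S)-h(T)\nonumber\\
&\le h(S+G_1-V)-h(S)+I(V;V+T). \label{eq:dp}
\end{align}
Let $e^{-\phi}$ be the density of $Y=S+G_1$. Since relative entropy is nonnegative and $\nabla^2\phi\preceq\bI$,
\begin{align}
h(Y-V)\le\E[\phi(Y-V)]\le h(Y)-\E\langle\nabla\phi(Y),V\rangle+\tfrac12\E\|V\|^2. \label{eq:taylor}
\end{align}
Combining \eqref{eq:dp} and \eqref{eq:taylor}, we obtain
\begin{align}
\E\langle\nabla\phi(Y),V\rangle\le\Psi(S)-\Psi(S+T)+I(V;V+T)+\tfrac d2v(V). \label{eq:corr}
\end{align}

The left-hand side equals $\E\langle f(G_1),V\rangle$, where $f(g):=\E[\nabla\phi(S+g)]$. From $\nabla\phi(Y)=\E[G_1\mid Y]$ we get
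\[
\E[f(G_1)]=0,\qquad \E[f(G_1)G_1^T]=\bJ(Y),\qquad \E\|f(G_1)\|^2\le d .
\]
The Hermite expansion of $f$ is thus $f(g)=\bJ(Y)g+f_2(g)$, where $f_2$ contains only terms of degree at least $2$ and $\E\|f_2(G_1)\|^2\le d$. Averaging over $G$ multiplies the terms of degree $s$ by $\theta^s$, so $\E[f_2(G_1)\mid G_0,V]$ has $L^2$-norm at most $\theta^2\sqrt d$. It follows that
\[
\E\langle f(G_1),V\rangle\ge\theta\tr\big(\bJ(Y)\,\E[VG_0^T]\big)-\theta^2d\sqrt{v(V)} .
\]
Insert this into \eqref{eq:corr} and divide by $d$.
\end{IEEEproof}

\subsection{Proof of the theorem}

We may center the $V_j$. It suffices to find $\bJ_0$ with $\bJ(\sum_jV_j+\sqrt3Z)\preceq\bJ_0\preceq\frac12\bI$ that satisfies \eqref{eq:fisher}. Applying this to the vectors $\sqrt3V_j$ and taking $\bJ=3\bJ_0$ then proves the theorem.

Let $q=\lceil\sqrt k\rceil$. Assign each index $j$, independently and uniformly at random, to one of $q$ groups $\mathcal I_1,\dots,\mathcal I_q$. All information quantities below are evaluated for a fixed assignment, and $\E_{\mathcal I}$ denotes the average over assignments. With independent standard Gaussian vectors $G,Z_0,\dots,Z_q$, set
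\[
T_s=\frac{Z_s}{\sqrt q}+\sum_{j\in\mathcal I_s}V_j,\qquad S_s=Z_0+T_1+\dots+T_s,\qquad \bJ_0=\frac1q\sum_{s=1}^q\E_{\mathcal I}\big[\bJ(S_{s-1}+G)\big].
\]
Since $S_q+G$ is distributed as $\sum_jV_j+\sqrt3Z$ and $\bJ(S_0+G)=\frac12\bI$, Lemma~\ref{lem:fisher} gives the two required bounds on $\bJ_0$.

Let $(V_j',G_j')$ be a copy of $(V_j,G_j)$ that is independent of everything else. We claim that, for each $s$,
\begin{align}
\sum_j\E_{\mathcal I}\big[I(V_j';V_j'+T_s)\big]\le\frac{qd}2\log(1+\Pi). \label{eq:absorb}
\end{align}
Let $T_s^{(j)}$ be $T_s$ with the summand $V_j$ removed, if present, and let $\iota_j=I(V_j';V_j'+T_s^{(j)})$. Then $I(V_j';V_j'+T_s)\le\iota_j$. The number $\iota_j$ does not depend on the group of $j$, and it equals $I(V_j;T_s)$ when $j\in\mathcal I_s$. Consequently,
\begin{align*}
\sum_j\E_{\mathcal I}[\iota_j]=q\,\E_{\mathcal I}\Big[\sum_{j\in\mathcal I_s}I(V_j;T_s)\Big]
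\le q\,\E_{\mathcal I}\big[I((V_j)_{j\in\mathcal I_s};T_s)\big]
\le\frac{qd}2\,\E_{\mathcal I}\Big[\log\Big(1+q\sum_{j\in\mathcal I_s}v(V_j)\Big)\Big],
\end{align*}
where we used the independence of the $V_j$ and the Gaussian capacity bound. Jensen's inequality gives \eqref{eq:absorb}.

Apply Lemma~\ref{lem:perturb} with $S=S_{s-1}$, $T=T_s$, and $(V,G_0)=(V_j',G_j')$. Sum over $j$, and average over $s$ and over the assignment. The $\Psi$-terms telescope, and $\Psi(S_0)-\Psi(S_q)\le\Psi(Z_0)=\frac d2\log2$. Writing $\Omega:=\sum_j\tau(\bJ_0\E[V_jG_j^T])$, we obtain
\[
\theta\,\Omega\le\frac{k\log2}{2q}+\frac q2\log(1+\Pi)+\frac\Pi2+\theta^2\sqrt{k\Pi}.
\]
As $\sqrt k\le q\le2\sqrt k$, this implies
\begin{align}
\Omega\le\frac{\sqrt k\,(1+\log(1+\Pi))+\Pi}{\theta}+\theta\sqrt{k\Pi} \label{eq:Omega}
\end{align}
for $0<\theta\le1$. The Cauchy--Schwarz and Bessel inequalities give $\Omega\le\sqrt{k\Pi}$, so \eqref{eq:Omega} holds for all $\theta>0$. If $\Pi\le1$, then $\Omega\le\sqrt{k\Pi}\le\psi(k,\Pi)$. If $\Pi>1$, then $1+\log(1+\Pi)\le c\Pi^{1/4}$, and optimizing over $\theta$ yields
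\[
\Omega\le c\big(\sqrt k\,\Pi^{1/4}+\Pi\big)^{1/2}(k\Pi)^{1/4}\le c\,\psi(k,\Pi).
\]
This completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:reduce}}\label{app:reduce}

We show a coarse observation of each input to all receivers, which changes the rates little. In directions where the inputs are then almost known, their remaining power is small. In the other directions Theorem~\ref{thm:fisher} allows us to raise the noise level. Either way the effective power drops.

By scaling we may assume $P=1$, and by Proposition~\ref{prop:Lambda}.3 we may assume $\varepsilon\le1$. We may also take $\varepsilon>0$. Set $t=\varepsilon^{1/4}$. For given inputs, let $O_j=\sqrt tX_j+Z_j''$ with fresh standard Gaussian vectors $Z_j''$, and let $\bGam_j=\E[\Cov(X_j\mid O_j)]$. Given $O=(O_j)_j$, the inputs remain independent. For any channel output $Y$,
\begin{align}
I(X_i;Y)\le I(X_i;O_i)+I(X_i;Y\mid O)\le\tfrac d2\,t\,v(X_i)+I(X_i;Y\mid O). \label{eq:reveal}
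\end{align}

\emph{Step 1.} For arbitrary independent inputs $X$, let $\bar v=\frac1K\sum_jv(X_j)$ and $\Pi_i=\sum_{j\in\mathcal N_i}v(\bH_{i,j}X_j)$. We show that
\begin{align}
\frac1K\sum_iR_i(X)\le\frac{\Lambda(\bH;P')}K+\frac t{P'}+\frac{t\bar v}2+\frac{c}{t^{3/2}}\Big(\frac1{aK}\sum_i\psi(K,\Pi_i)+\varepsilon\sqrt{\bar v}\Big). \label{eq:step1}
\end{align}

Lemma~\ref{lem:coupling} provides standard Gaussian vectors $G_j$ such that $\bC_j=\E[X_jG_j^T]\succeq\sqrt t\,\bGam_j$ and $\|\bC\|_2\le\sqrt{\bar v}$. Fix $i$. For $j\in\mathcal N_i$, couple $V_j=\bH_{i,j}X_j$ with the standard Gaussian vector
\[
\bA_{i,j}G_j+(\bI-\bA_{i,j}\bA_{i,j}^T)^{1/2}G',
\]
where $G'$ is a fresh standard Gaussian vector. Let $S_i=\sum_{j\ne i}\bH_{i,j}X_j$. By Theorem~\ref{thm:fisher} and Lemma~\ref{lem:fisher}.1, there is a matrix $\bJ_i$ with
\[
\bJ(S_i+Z_i)\preceq\bJ_i\preceq2\bI,\qquad \sum_{j\in\mathcal N_i}\tau(\bJ_i\bH_{i,j}\bC_j\bA_{i,j}^T)\le c\,\psi(K,\Pi_i).
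\]
If $\mathcal N_i$ is empty, take $\bJ_i=\bI$. Now set $\bSig:=t^{-1}\Phi(\overline\bGam)$, so that $0\preceq\bSig\preceq t^{-3/2}\Phi(\overline\bC)$. Applying \eqref{eq:D2} to the matrices $\bJ_i/2$ and $\bC_j$ gives
\begin{align}
\tau(\overline\bJ\bSig)\le\frac{c}{t^{3/2}}\Big(\frac1{aK}\sum_i\psi(K,\Pi_i)+\varepsilon\sqrt{\bar v}\Big). \label{eq:JSigma}
\end{align}

Add independent Gaussian noise of covariance $\bSig$ at every receiver. By \eqref{eq:addnoise}, the average of the rates $R_i$ drops by at most $\frac12\tau(\overline\bJ\bSig)$. Next condition on $O$. By \eqref{eq:reveal}, the average drops by at most a further $t\bar v/2$. Finally, multiply every output by $\bT=(\bI+\bSig)^{-1/2}$. Since $\bT$ commutes with all $\bH_{i,j}$, this yields the original channel, with standard Gaussian noise and inputs $\bT X_j$. These inputs are independent given $O$, and their expected conditional variance, averaged over $j$, is
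\[
\tau(\bT^2\overline\bGam)=\tau\big(\bT^2\Phi(\overline\bGam)\big)=t\,\tau\big((\bI+\bSig)^{-1}\bSig\big)\le t .
\]
The first equality holds because $\bT^2$ commutes with $\mathcal G$. Applying \eqref{eq:Lambda} for each value of $O$, we see that the remaining rates sum to at most $\Lambda(\bH;P')+Kt/P'$. Together with \eqref{eq:JSigma} this proves \eqref{eq:step1}.

\emph{Step 2.} By Proposition~\ref{prop:Lambda}.4, it suffices to bound $\sum_iR_i(X)$ for inputs with $\bar v\le1$. To control the $\Pi_i$, we first condition on $O$, at a cost of at most $t/2$ per user on average by \eqref{eq:reveal}. We then apply \eqref{eq:step1} to the conditional input distributions, with fresh observations, and average over $O$.

The conditional value of $\bar v$ has expectation at most $1$. Since $\bGam_j\preceq t^{-1}\bI$, the conditional value of $\frac1K\sum_i\Pi_i$ has expectation
\[
\frac1K\sum_i\sum_{j\in\mathcal N_i}\tau(\bH_{i,j}\bGam_j\bH_{i,j}^T)\le\frac\Pi t .
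\]
The function $\psi(K,\cdot)$ is concave and increasing, and $\psi(K,\Pi/t)\le t^{-3/4}\psi(K,\Pi)\le t^{-3/4}\varepsilon a$ by \eqref{eq:D1}. Therefore
\[
\frac1K\sum_iR_i(X)\le\frac{\Lambda(\bH;P')}K+\frac t{P'}+t+c\,\varepsilon\,t^{-9/4}.
\]
As $\varepsilon t^{-9/4}=t^{7/4}\le t$ and $P'\le1$, this gives \eqref{eq:reduce}. \hfill$\blacksquare$

\section{Proofs of Theorems~\ref{thm:scalar} and~\ref{thm:main} and Corollary~\ref{cor:coop}}\label{app:main}

For scalar networks we put $m=L=\lambda=1$. In both models, let
\[
r_0:=\lambda^{1/4},\qquad P_0:=r_0^{\beta-2}.
\]
Let $\mathcal G_0$ be the group of orthogonal matrices in $\mathcal A$, which is $O(m)$ or $U(m/2)$, and let $\Phi_0$ be the corresponding averaging map. We take for $\mathcal G$ the group of block diagonal matrices with $L$ blocks from $\mathcal G_0$. Since $\mathcal G_0$ spans $\mathcal A$ and contains $-\bI$, the span of $\mathcal G$ contains all $\bH_{i,j}$. View a $d\times d$ matrix as an $L\times L$ array of blocks indexed by pairs of subchannels. Then $\Phi$ applies $\Phi_0$ to the diagonal blocks and sets the other blocks to zero. For symmetric $\bC\in\R^{m\times m}$ we have $\Phi_0(\bC)=\tau(\bC)\bI$.

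We also need nested partitions of the users. For real $r\in[1,n]$, choose the integer $s\ge0$ with $r\le n2^{-s}<2r$, and cut $\{1,\dots,n\}$ after each of the points $\lfloor kn2^{-s}\rfloor$, $0<k<2^s$. The products of the resulting intervals form a partition $\mathcal P_r$ into rectangles with side lengths in $[r/2,3r]$. If $r\le r'$, then $\mathcal P_r$ refines $\mathcal P_{r'}$, and $\mathcal P_n$ has a single part.

\subsection{Auxiliary results}

If $\bW$ is a $k\times k$ matrix with independent centered Gaussian entries of variance at most $\sigma^2$, then \cite[Thm.~4.4.5]{Ver18} gives
\begin{align}
(\E\|\bW\|^p)^{1/p}\le c\,\sigma(\sqrt k+\sqrt p),\qquad p\ge1. \label{eq:gaussnorm}
\end{align}

\begin{lemma}\label{lem:gauss}
Each matrix $\bF=\bF_{i,j}[\ell]$ of a Rayleigh network satisfies
\begin{enumerate}
\item $(\E\|\bF\|^p)^{1/p}\le c\sqrt p$ for $p\ge1$;
\item $B^{-1}\Phi_0(\bC)\preceq\E[\bF\bC\bF^T]\preceq B\,\Phi_0(\bC)$ for all $mN\times mN$ matrices $\bC\succeq0$;
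\item $\E\log|\det(\bF+\bA)|\ge-cm$ for every fixed $\bA\in\mathcal A$, and $\E\log^+(1/|\det\bF|)\le cm$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Statement 1) follows from \eqref{eq:gaussnorm}. If all variances equal $1/m$, then $\bF$ has the same second moments as a Haar-distributed element of $\mathcal G_0$, so $\E[\bF\bC\bF^T]=\Phi_0(\bC)$. In general $\E[\bF\bC\bF^T]$ is a sum of fixed positive semidefinite matrices weighted by the variances, which gives 2).

For 3), write $\bF$ as the sum of $(Bm)^{-1/2}\bW$, where $\bW$ has standard Gaussian free entries, and an independent matrix, on which we condition. The absolute determinant is the product of the distances of each row from the span of the preceding rows. In the real case, each distance is conditionally $(Bm)^{-1/2}$ times the norm of a shifted standard Gaussian vector in $\R^k$, for $k=m,\dots,1$. Such a norm is stochastically smallest for zero shift, so its expected logarithm is at least $\frac12\log k-c$. Now use $m!\ge(m/e)^m$. In the complex case, apply the same argument to the $m/2$ complex rows. The last claim follows from the first and $\log^+|\det\bF|\le m\|\bF\|$.
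\end{IEEEproof}

The next lemma is a quantum expander estimate of the type studied in \cite{Has07,Pis14}. The decoupling and moment comparison in its proof are standard in that setting.

\begin{lemma}\label{lem:expander}
Fix a subchannel of a Rayleigh network and a set $\cQ$ of $q$ users. For $i,j\in\cQ$, let $\bV_{i,j}$ be $\bF_{i,j}[\ell]$ on some fixed set of pairs and $\mathbf 0$ on the other pairs. The block matrix with blocks $\bV_{i,j}\otimes\bV_{i,j}-\E[\bV_{i,j}\otimes\bV_{i,j}]$ has expected norm at most $c\sqrt{q\log(2q)}$.
\end{lemma}
\begin{IEEEproof}
Let $\bV'$ be an independent copy of the family $\bV$. By Jensen's inequality we may replace the expectation in each block by $\bV'_{i,j}\otimes\bV'_{i,j}$. The pair $((\bV+\bV')/\sqrt2,(\bV-\bV')/\sqrt2)$ has the same distribution as $(\bV,\bV')$, and this substitution turns the blocks into $\bV_{i,j}\otimes\bV'_{i,j}+\bV'_{i,j}\otimes\bV_{i,j}$. It thus suffices to bound $\E\|[\bV_{i,j}\otimes\bV'_{i,j}]_{i,j}\|$.

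Condition on $\bV'$, and note that $\E\max_{i,j}\|\bV'_{i,j}\|\le c\sqrt{\log(2q)}$ by Lemma~\ref{lem:gauss}.1. In the complex case, also split $\bV_{i,j}$ into its real and imaginary parts. It remains to prove $\E\|\bT\|\le c\sqrt q$ for $\bT=[\bW_{i,j}\otimes\bA_{i,j}]_{i,j}$, where the $\bA_{i,j}$ are fixed contractions of size at most $2m$, and $\bW=[\bW_{i,j}]_{i,j}$ has size at most $qm$ and independent centered Gaussian entries of variance at most $B/m$.

Expand $\tr(\bT\bT^T)^p$ as a sum over sequences of block indices. Each term is the trace of a word in the $\bW_{i,j}$ and their transposes, times the trace of the same word in the $\bA_{i,j}$. The first factor has nonnegative expectation, since all mixed moments of the entries of $\bW$ are nonnegative. The second factor is at most $2m$. Hence
\[
\E\|\bT\|^{2p}\le2m\,\E\tr(\bW\bW^T)^p\le2qm^2\,\E\|\bW\|^{2p}.
\]
Take $p=qm$ and apply \eqref{eq:gaussnorm}.
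\end{IEEEproof}

We can now show that a rectangle of suitable size is diffuse.

\begin{lemma}\label{lem:block}
Consider a scalar network or a Rayleigh network. Let $r\in[1,n]$, $\cQ\in\mathcal P_r$, $P>0$, and
\begin{align}
1\le w\le\min\{Pr^{2-\beta},\ r^\beta/P,\ r/r_0\}. \label{eq:w}
\end{align}
Then $\sqrt P\bH_\cQ$ is $\varepsilon$-diffuse for some $\varepsilon$, depending on $\bH_\cQ$, with $\E[\varepsilon]\le cw^{-\gamma}$, where $\gamma:=1/(8\beta+16)$. The assumptions on the size and distribution of $\bF_{i,j}$ are needed only for $\|i-j\|_\infty\ge2$.
\end{lemma}
\begin{IEEEproof}
Let $q=|\cQ|\in[r^2/4,9r^2]$ and $D=w^\gamma$, so that $1\le D\le r^{1/32}$. Call a pair $i,j\in\cQ$ \emph{far} if $\|i-j\|_\infty>r/D$, and let $\mathcal N_i$ consist of the users far from $i$. Below we define matrices $\widetilde\bF_{i,j}$ of norm at most $\sqrt BD$, and we use
\[
\bA_{i,j}=\Big(\frac{\rho_{i,j}}{3r}\Big)^{\beta/2}\frac{\widetilde\bF_{i,j}}{\sqrt BD},\qquad a=\frac{q\sqrt P\,(3r)^{-\beta/2}}{B^{3/2}D}.
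\]
Since $\rho_{i,j}\le3r$, the $\bA_{i,j}$ are contractions. We show that \eqref{eq:D1} and \eqref{eq:D2} each hold with a parameter of expectation at most $c/D$. The sum of the two parameters then serves as $\varepsilon$.

For \eqref{eq:D1}, let $x=Pr^{2-\beta}$, which lies in $[w,r^2/w]$. We have $a\ge r\sqrt x/(cD)$ and $\E[\Pi]\le BPq(r/D)^{-\beta}\le cD^\beta x$. By concavity,
\[
\E[\psi(q,\Pi)/a]\le cD^{\beta+1}\big(x^{-1/8}+(x/r^2)^{1/4}\big)\le cD^{\beta+1}w^{-1/8}=c/D .
\]

For \eqref{eq:D2}, we may assume $\|\bC\|_2=1$. The left-hand side of \eqref{eq:D2} equals
\begin{align}
\frac B{q^2}\sum_{\text{far}}\tau(\bJ_i\bF_{i,j}\bC_j\widetilde\bF_{i,j}^T). \label{eq:lhs}
\end{align}
At most $(2r/D+1)^2\le36q/D^2$ users are not far from a given $j$, and $0\le\tau(\bJ_i\Phi(\bC_j))\le\tau(\bC_j)$. Therefore
\begin{align}
\frac1{q^2}\sum_{\text{far}}\tau(\bJ_i\Phi(\bC_j))\ge\tau\big(\overline\bJ\,\Phi(\overline\bC)\big)-\frac{36}{D^2}. \label{eq:near}
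\end{align}
In a scalar network, $\Phi$ is the identity, and we take $\widetilde\bF_{i,j}=\bF_{i,j}$. Then \eqref{eq:lhs} is at least the left-hand side of \eqref{eq:near}, and we are done. For Rayleigh networks we compare these two expressions in three steps.

\emph{Step 1: one subchannel.} Let $\widehat\bF_{i,j}[\ell]=\bF_{i,j}[\ell]$ if the pair is far and $\|\bF_{i,j}[\ell]\|\le D$, and let $\widehat\bF_{i,j}[\ell]=\mathbf 0$ otherwise. For families $\bX,\bY$ of $m\times m$ matrices indexed by $\cQ$, define
\begin{align*}
\mathcal B_{\ell,\ell'}(\bX,\bY)&:=\frac1{q^2}\sum_{i,j}\tau\big(\bX_i^T\widehat\bF_{i,j}[\ell]\,\bY_j\,\widehat\bF_{i,j}[\ell']^T\big),\\
\mathcal B_\ell(\bX,\bY)&:=\frac1{q^2}\sum_{\text{far}}\tau\big(\bX_i^T\,\E\big[\bF_{i,j}[\ell]\,\bY_j\,\bF_{i,j}[\ell]^T\big]\big).
\end{align*}
Norms of these bilinear forms are taken with respect to $\|\cdot\|_2$. Thus $\|\mathcal B_{\ell,\ell'}\|$ is $1/q$ times the norm of the block matrix $[\widehat\bF_{i,j}[\ell]\otimes\widehat\bF_{i,j}[\ell']]_{i,j}$. By Lemmas~\ref{lem:expander} and~\ref{lem:gauss}.1,
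\[
\E\|\mathcal B_{\ell,\ell}-\mathcal B_\ell\|\le c\sqrt{\frac{\log(2q)}q}+\frac1q\Big(\sum_{\text{far}}\E\big[\|\bF_{i,j}[\ell]\|^4;\ \|\bF_{i,j}[\ell]\|>D\big]\Big)^{1/2}\le cD^{-9}.
\]
Call $\ell$ \emph{good} if $\|\mathcal B_{\ell,\ell}-\mathcal B_\ell\|\le1/D$. Each $\ell$ fails to be good with probability at most $cD^{-8}$.

\emph{Step 2: two subchannels.} We treat small and large singular values separately, in the spirit of the light and heavy pairs of \cite{FKS89}. Let $\Xi$ be the supremum of $|\mathcal B_{\ell,\ell'}(\bX,\bY)|$ over $\ell\ne\ell'$ and over all families of contractions, with $\Xi=0$ if $L=1$. Fix such $\ell,\ell',\bX,\bY$ and condition on subchannel $\ell'$. Then
\[
\mathcal B_{\ell,\ell'}(\bX,\bY)=\sum_{i,j}\tr\big(\widehat\bF_{i,j}[\ell]\,\bW_{i,j}^T\big),\qquad \bW_{i,j}=\frac{\bX_i\widehat\bF_{i,j}[\ell']\bY_j^T}{q^2m},\qquad \|\bW_{i,j}\|_F^2\le\frac{D^2}{q^4m}.
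\]
The summands are independent and symmetric, and each is bounded in absolute value by that of a centered Gaussian variable of variance at most $2B\|\bW_{i,j}\|_F^2/m$. The sum is therefore subgaussian with variance proxy $2BD^2/(qm)^2$. The families of contractions form the unit ball of a norm on a space of dimension $qm^2$. This ball has a $\frac14$-net, in the same norm, with at most $9^{qm^2}$ points, and the supremum of a bilinear form over two such balls is at most twice its maximum over the nets. Taking the maximum over the nets and over the pairs $\ell\neq\ell'$, we get
\begin{align}
\E[\Xi]\le\frac{cD}{qm}\sqrt{qm^2+\log L}\le cD\Big(\frac1r+\frac{r_0^2}{r^2}\Big)\le\frac{cD}w. \label{eq:Xi}
\end{align}

Now let $\ell,\ell'$ be good, and let $\bX,\bY$ be arbitrary. Write $|\bX_i|=(\bX_i^T\bX_i)^{1/2}$ and $\|\bX\|_1=\frac1q\sum_i\tau(|\bX_i|)\le\|\bX\|_2$. The singular value decomposition gives $\bX_i=\bU_i\bU_i'^T$ with $\bU_i\bU_i^T=|\bX_i^T|$ and $\bU_i'\bU_i'^T=|\bX_i|$. Factor $\bY_j=\bV_j\bV_j'^T$ likewise. The $(i,j)$-term of $\mathcal B_{\ell,\ell'}(\bX,\bY)$ is the normalized Frobenius inner product of $\bU_i^T\widehat\bF_{i,j}[\ell]\bV_j$ and $\bU_i'^T\widehat\bF_{i,j}[\ell']\bV_j'$. By the Cauchy--Schwarz inequality,
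\begin{align}
|\mathcal B_{\ell,\ell'}(\bX,\bY)|\le\mathcal B_{\ell,\ell}(|\bX^T|,|\bY^T|)^{1/2}\,\mathcal B_{\ell',\ell'}(|\bX|,|\bY|)^{1/2}\le B\|\bX\|_1\|\bY\|_1+\frac{\|\bX\|_2\|\bY\|_2}D, \label{eq:heavy}
\end{align}
where the last step uses goodness and Lemma~\ref{lem:gauss}.2.

Suppose $\|\bX\|_2,\|\bY\|_2\le1$. Split $\bX=\bX^\flat+\bX^\sharp$, where $\bX^\sharp$ collects the singular values larger than $D$, and split $\bY$ in the same way. Then $\|\bX^\sharp\|_1,\|\bY^\sharp\|_1\le1/D$. We bound $\mathcal B_{\ell,\ell'}(\bX^\flat,\bY^\flat)$ by $D^2\Xi$, and we apply \eqref{eq:heavy} to the pairs $(\bX^\sharp,\bY)$ and $(\bX^\flat,\bY^\sharp)$. This gives, for all good $\ell\ne\ell'$,
\[
\|\mathcal B_{\ell,\ell'}\|\le\mu:=D^2\Xi+2(B+1)/D .
\]
By \eqref{eq:Xi} and $D^4\le w$, we have $\E[\mu]\le c/D$.

\emph{Step 3: all subchannels.} Let $\bE$ be the orthogonal projection onto the good subchannels, and set $\widetilde\bF_{i,j}=\bE\diag(\widehat\bF_{i,j}[1],\dots,\widehat\bF_{i,j}[L])$. Replacing $\bF_{i,j}$ by $\widetilde\bF_{i,j}$ in \eqref{eq:lhs} changes its value by at most $BD\delta$, where
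\[
\delta^2:=\frac1{q^2M}\sum_{\text{far}}\|\bF_{i,j}-\widetilde\bF_{i,j}\|_F^2 .
\]
Each matrix $\bF_{i,j}[\ell]$ in this sum is altered with probability at most $cD^{-8}$. By Lemma~\ref{lem:gauss}.1 and the Cauchy--Schwarz inequality, $\E[\delta^2]\le cD^{-4}$.

After the replacement, \eqref{eq:lhs} is $B$ times a bilinear form in $(\bJ,\bC)$. This form is an orthogonal direct sum, over good $\ell,\ell'$ and over the $N^2$ pairs of time indices, of copies of $\mathcal B_{\ell,\ell'}$. Replace each $\mathcal B_{\ell,\ell}$ by $\mathcal B_\ell$, and each $\mathcal B_{\ell,\ell'}$ with $\ell\ne\ell'$ by zero. The norm of a direct sum is the largest norm of a summand, and $\|\bJ\|_2\le1$. Hence the value changes by at most $B\mu$, for every $N$. By Lemma~\ref{lem:gauss}.2, the resulting expression is at least
\[
\frac1{q^2}\sum_{\text{far}}\tau\big(\bJ_i\bE\,\Phi(\bC_j)\big)\ge\frac1{q^2}\sum_{\text{far}}\tau(\bJ_i\Phi(\bC_j))-\sqrt{\tau(\bI-\bE)} .
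\]
In view of \eqref{eq:near}, condition \eqref{eq:D2} holds with the parameter $BD\delta+B\mu+\sqrt{\tau(\bI-\bE)}+36/D^2$, whose expectation is at most $c/D$.
\end{IEEEproof}

Iterating Theorem~\ref{thm:reduce} across scales now shows that power beyond $P_0$ is of bounded use. Let
\[
U(r,P):=\frac1K\sum_{\cQ\in\mathcal P_r}\E[\Lambda(\bH_\cQ;P)] .
\]
By Proposition~\ref{prop:Lambda}, $U$ is nonincreasing in $r$ and nondecreasing in $P$, and
\begin{align}
\frac{\E[\Csum(\bH;\snr)]}{KM}\le U(n,\snr)+1. \label{eq:CU}
\end{align}

\begin{proposition}\label{prop:descent}
If $K\ge\lambda$ and $0<P\le n^\beta$, then $U(n,P)\le U(r_0,\min\{P,P_0\})+c$.
\end{proposition}
\begin{IEEEproof}
By monotonicity it suffices to show $U(n,n^\beta)\le U(r_0,P_0)+c$. Theorem~\ref{thm:reduce}, Lemma~\ref{lem:block}, and Jensen's inequality give
\begin{align}
U(r,P)\le U(r,P')+cw^{-\gamma/4} \label{eq:onestep}
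\end{align}
whenever \eqref{eq:w} holds and $1\le P/P'\le2^\beta$.

First keep $r=n$, and note that $K\ge\lambda$ implies $n/r_0\ge\sqrt n$. For integers $0\le s\le2\log_2n$, apply \eqref{eq:onestep} with $P=2^{-s}n^\beta$, $P'=P/2$, and $w=\min\{2^{-s}n^2,2^s,\sqrt n\}$. The errors sum to at most $c+c(1+\log n)n^{-\gamma/8}\le c$. Hence $U(n,n^\beta)\le U(n,n^{\beta-2})+c$.

Next we shrink the rectangles along with the power. Let $r_s=2^sr_0$ and $P_s=2^sr_s^{\beta-2}$, so that $P_s/P_{s-1}=2^{\beta-1}$. Let $s^*\ge0$ be the largest integer with $P_{s^*}\le n^{\beta-2}$. Then $r_{s^*}\le n$, and Proposition~\ref{prop:Lambda} gives $U(n,n^{\beta-2})\le U(r_{s^*},P_{s^*})+c$. For $(r,P)=(r_s,P_s)$, condition \eqref{eq:w} holds with $w=2^s$. Therefore
\[
U(r_s,P_s)\le U(r_s,P_{s-1})+c\,2^{-\gamma s/4}\le U(r_{s-1},P_{s-1})+c\,2^{-\gamma s/4},\qquad 1\le s\le s^* .
\]
Summing the geometric series completes the proof.
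\end{IEEEproof}

At power $P_0$ we use the usual one-user and two-user bounds, in penalized form; compare \cite{ETW08}.

\begin{lemma}\label{lem:two}
For a single user, $\Lambda(\bH_{1,1};P)\le\frac12\log(1+P\tau(\bH_{1,1}\bH_{1,1}^T))$. For two users with $\bH_{1,2}$ invertible,
\[
\Lambda(\bH;P)\le\frac12\log\big(1+P\tau(\bH_{1,1}\bH_{1,1}^T+\bH_{1,2}\bH_{1,2}^T)\big)+\frac1{2M}\log\frac{\det(\bH_{1,2}^T\bH_{1,2}+\bH_{2,2}^T\bH_{2,2})}{\det(\bH_{1,2}^T\bH_{1,2})}.
\]
\end{lemma}
\begin{IEEEproof}
For $\bU,\bV\succeq0$ we have $\det(\bI+\bU\bV)\le\det(\bI+\bU)\det(\bI+\bV)$. Hence, if $X$ has covariance $\bSig$ and $\bA$ has $d$ rows,
\begin{align}
I(X;\bA X+Z)\le\tfrac12\log\det(\bI+\bA^T\bA\bSig)\le\tfrac d2\log\big(1+P\tau(\bA\bA^T)\big)+\tr(\bSig)/P. \label{eq:single}
\end{align}
This gives the first claim. For the second, let $Y_1,Y_2$ be the outputs in \eqref{eq:Lambda} and let $S=\bH_{1,2}X_2+Z_1$. Then
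\begin{align*}
I(X_2;Y_2)&\le I(X_2;S)+I(X_2;\bH_{2,2}X_2+Z_2\mid S)\\
&\le I(X_2;Y_1\mid X_1)+h(Z_2-\bH_{2,2}\bH_{1,2}^{-1}Z_1)-h(Z_2).
\end{align*}
Add $I(X_1;Y_1)$, apply \eqref{eq:single} to $I(X_1,X_2;Y_1)$, and evaluate the Gaussian entropies.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:scalar}}

Here $r_0=P_0=1$. Splitting the network into single users, Lemma~\ref{lem:two} gives $U(1,1)\le\frac12\log(1+B)$. By Proposition~\ref{prop:descent}, $U(n,\snr)\le c$ for $\snr\le n^\beta=K^{\beta/2}$. For larger $\snr$, Proposition~\ref{prop:Lambda}.3 adds at most $\frac12\log(\snr/K^{\beta/2})$. Now \eqref{eq:scalar} follows from \eqref{eq:CU}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P=\min\{\snr,P_0\}\ge1$.

\emph{Converse.} Each rectangle of $\mathcal P_{r_0}$ can be split into pairs of adjacent users and at most one single user. By Lemmas~\ref{lem:two} and~\ref{lem:gauss}, each pair and each single user has $\E[\Lambda]\le\frac12\log P+c$. There are at most $4K/r_0^2$ rectangles, and $\log P\le(\beta-2)\log r_0$. Hence
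\[
U(r_0,P)\le\Big(\frac14+\frac1{r_0^2}\Big)\log P+c\le\frac14\log P+c .
\]
Proposition~\ref{prop:descent} and \eqref{eq:CU} give the upper bound in \eqref{eq:main}.

\emph{Achievability.} We pair subchannels as in \cite{NGJV12}, separately within each rectangle of $\mathcal P_r$, where $r=\kappa P^{1/(\beta-2)}\le\kappa r_0$. The constant $\kappa\in(0,1)$ is chosen below and depends only on $\beta$ and $B$. If $r<1$, then $P\le c$ and there is nothing to prove. So let $r\ge1$, fix $\cQ\in\mathcal P_r$, and let $q=|\cQ|$.

Write $\bH_{i,j}[\ell]=\rho_{i,j}^{-\beta/2}\bF_{i,j}[\ell]$. Divide all entries of the matrices $\bH_{i,j}[\ell]$, $i,j\in\cQ$, by $\eta=r^{-\beta/2}m^{-1/2}$ and round toward zero. We call the resulting integer array $z=(z_{i,j})$ the \emph{type} of $\ell$. Let $z^*$ be obtained from $z$ by negating the blocks with $i\ne j$. The types $z$ and $z^*$ are equally likely.

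By Chebyshev's inequality, $\sum_{i,j\in\cQ}\|\bF_{i,j}[\ell]\|_F^2\le2Bq^2m$ with probability at least $1-c/r^4$. In that case the type lies in the set $\mathcal T$ of integer arrays with $\sum_{i,j}(\rho_{i,j}/r)^\beta\|z_{i,j}\|_F^2\le2Bq^2m^2$. Using $\sum_{k\in\mathbb Z}e^{-\alpha k^2}\le1+2/\sqrt\alpha$, we find
\begin{align*}
\log|\mathcal T|\le2Bq^2m^2+m^2\sum_{i,j\in\cQ}\log\big(1+2(r/\rho_{i,j})^{\beta/2}\big)\le c_1m^2r^4,
\end{align*}
with $c_1$ depending only on $\beta$ and $B$. The last step holds because $\sum_{k\le3r}k(1+\log(3r/k))\le cr^2$. Choose $\kappa^{-4}=c_1+3$. Then $\log L=m^2(r_0^4-1)\ge(c_1+2)m^2r^4$, so $|\mathcal T|/L\le e^{-2r^4}$.

Form as many disjoint pairs $(\ell,\ell')$ of subchannels with types $z,z^*\in\mathcal T$ as possible, by a rule that depends only on the types. Let $n_z$ be the number of subchannels of type $z$. If $z\ne z^*$, at most $|n_z-n_{z^*}|$ of them remain unpaired, and if $z=z^*$, at most $\min\{1,n_z\}$ do. As the subchannels are independent, both quantities have expectation at most $\sqrt{2\E[n_z]}$. The sum of these bounds over $\mathcal T$ is at most $\sqrt{2L|\mathcal T|}$. The expected number of pairs is therefore at least $\frac L2(1-c/r^4)$.

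Each user $j\in\cQ$ sends the same standard Gaussian vector $\xi_j\in\R^m$ on both subchannels of a pair, independently across pairs, and is silent on unpaired subchannels. For a pair $(\ell,\ell')$, receiver $i\in\cQ$ forms
\[
\frac{Y_i[\ell]+Y_i[\ell']}{2\sqrt\snr}=\bF_{i,i}[\ell]\,\xi_i+V .
\]
In $V$, each $\xi_j$ with $j\in\cQ$ is multiplied by a matrix whose entries are at most $\eta$ in absolute value. For fixed $\bH$, it follows that
\[
v(V)\le qr^{-\beta}+\frac1\snr+\frac1{2m}\sum_{j\notin\cQ}\big(\|\bH_{i,j}[\ell]\|_F^2+\|\bH_{i,j}[\ell']\|_F^2\big).
\]
Let $\Delta_i\in[2,4r]$ be the smallest value of $\rho_{i,j}$ over $j\in\mathbb Z^2\setminus\cQ$. The links entering $\cQ$ from outside are independent of $\bH_\cQ$, and hence of the pairing in $\cQ$. Since $1/\snr\le r^{2-\beta}$, we obtain $\E[v(V)\mid\bH_\cQ]\le c\Delta_i^{2-\beta}$. Although $V$ depends on $\xi_i$, we have
\begin{align}
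I\big(\xi_i;\bF_{i,i}[\ell]\xi_i+V\big)\ge h(\bF_{i,i}[\ell]\xi_i)-h(V)\ge\log|\det\bF_{i,i}[\ell]|-\frac m2\log v(V). \label{eq:lower}
\end{align}
The symbols of user $i$ are independent across pairs, so $I(X_i;Y_i)$ is at least the sum of \eqref{eq:lower} over all pairs. By Lemma~\ref{lem:gauss}.3 and Jensen's inequality,
\[
\E[I(X_i;Y_i)]\ge\frac L2\Big(1-\frac c{r^4}\Big)\frac m2(\beta-2)\log\Delta_i-cM\ge M\Big(\frac{\beta-2}4\log\Delta_i-c\Big).
\]
At most $12r$ users of $\cQ$ share any given value of $\Delta_i$, so
\begin{align}
\frac1q\sum_{i\in\cQ}\log\frac{4r}{\Delta_i}\le\frac{48}r\sum_{1\le k\le4r}\log\frac{4r}k\le c. \label{eq:boundary}
\end{align}
The rates $I(X_i;Y_i)$ are simultaneously achievable by random coding. Hence
\[
\frac{\E[\Csum(\bH;\snr)]}{KM}\ge\frac{\beta-2}4\log r-c\ge\frac14\log P-c,
\]
which completes the proof. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:coop}}

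Let $P=\min\{\snr,b^{\beta-2}\}$. Index the clusters by $\{1,\dots,n/b\}^2$, and let $\bH_{u,u'}$ be the matrix from cluster $u'$ to cluster $u$. If $\|u-u'\|_\infty\ge2$, then $b\rho_{u,u'}/3\le\rho_{i,j}\le b\rho_{u,u'}$ for all users $i$ in $u$ and $j$ in $u'$. On these links, $b^{\beta/2-1}\bH$ therefore satisfies Definition~\ref{def:rayleigh} with $mb^2$ in place of $m$ and $3^\beta B$ in place of $B$.

Lemma~\ref{lem:block}, and hence Proposition~\ref{prop:descent}, uses no other links. We apply the proposition to this rescaled channel at power $\snr\,b^{2-\beta}\le(n/b)^\beta$, with $r_0=P_0=1$. Undoing the scaling and splitting into single clusters, we obtain from \eqref{eq:CU} and Lemma~\ref{lem:two}
\[
\frac{\E[\Csum^{(b)}(\bH;\snr)]}{KM}\le\max_u\frac12\log\big(1+P\,\E[\tau(\bH_{u,u}\bH_{u,u}^T)]\big)+c\le\frac12\log P+c .
\]

For the lower bound, let all inputs be independent standard Gaussian vectors. Let $V_i$ be the out-of-cluster interference plus noise at user $i$, divided by $\sqrt\snr$, and define $\Delta_i\le 4b$ as above with respect to the cluster of $i$. Then $\E[v(V_i)]\le c\Delta_i^{2-\beta}+1/\snr\le c(4b/\Delta_i)^{\beta-2}/P$. As in \eqref{eq:lower}, cluster $u$ achieves a rate of at least
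\[
\log|\det\bH_{u,u}|-\frac m2\sum_{i\text{ in }u}\log v(V_i).
\]
Taking successive Schur complements writes $\det\bH_{u,u}$ as a product of $b^2$ factors $\det(\bF_{i,i}+\bA_i)$, with $\bA_i\in\mathcal A$ independent of $\bF_{i,i}$. Lemma~\ref{lem:gauss}.3 thus gives $\E\log|\det\bH_{u,u}|\ge-cmb^2$. By Jensen's inequality and \eqref{eq:boundary} with $r=b$, the expected rate of each cluster is at least $mb^2(\frac12\log P-c)$. \hfill$\blacksquare$

\end{document}
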